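\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\maxS}{\overline{\max}\ S_k(K_n)}
\newcommand{\minS}{\overline{\min}\ S_k(K_n)}

\title{On edges with few crossings in rectilinear drawings of $K_n$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Sol\'e-Pi determined, up to constant factors, the largest and the smallest possible number of edges with at most $k$ crossings in a rectilinear drawing of $K_n$. We give a short, self-contained proof of their result for all $n$ and $k$. In the lower bound for the minimum, one application of the Cauchy--Schwarz inequality replaces the cutting lemma. In the matching construction, three explicit rotated copies of one point set reduce the analysis to counting lattice points under a hyperbola. As a by-product, we find a single drawing that attains the minimum, up to a constant factor, for every $k$ at once.
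\end{abstract}

\section{Introduction}

Much of geometric graph theory asks how many crossings a drawing of a graph must have. A finer question is how many of its edges can, or must, be crossed only a few times. For complete graphs, the study of uncrossed edges goes back to Ringel~\cite{Ringel}, and Harborth and Th\"urmann~\cite{HT} found their least possible number in straight-line drawings. Chen and Sol\'e-Pi~\cite{CS} recently treated edges with at most $k$ crossings for arbitrary $k$. Their main result gives the order of magnitude of both extremes. The minimum is the harder one, and it carries a logarithmic factor whose form changes at $k=n^{3/2}$.

This note gives a simpler proof of that result. We present:
\begin{itemize}
\item A direct proof that the maximum is $\Theta(n\sqrt k)$ (Theorem~\ref{thm:max}).
\item A proof of the formula for the minimum (Theorem~\ref{thm:min}) which uses no cuttings and treats both sides of $k=n^{3/2}$ together.
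\item A variant of our construction that does not depend on $k$ (Proposition~\ref{prop:all}).
\end{itemize}
The first two items use nothing beyond the Cauchy--Schwarz inequality and the fact that a planar graph on $v$ vertices has at most $3v$ edges.

\section{Preliminaries and outline}

\subsection{Drawings and crossing sums}

\begin{definition}
A \emph{rectilinear drawing} $\mathcal D$ of $K_n$ consists of $n$ points in the plane and all segments between them. We require \emph{general position}: no three points are collinear, and no three segments have a common interior point. Two edges \emph{cross} if their interiors meet.
\end{definition}

\begin{definition}
Following~\cite{CS}, $S_k(\mathcal D)$ is the number of edges of $\mathcal D$ with at most $k$ crossings. Its largest and smallest values over all rectilinear drawings of $K_n$ are denoted by $\maxS$ and $\minS$.
\end{definition}

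\subsection{Previous work and the ideas we borrow}

The only earlier proof of Theorems~\ref{thm:max} and~\ref{thm:min} that we know of is the one in~\cite{CS}, where they appear as Theorems 5.1 and 6.1.

For the maximum, that paper combines the Pach--T\'oth bound for $k$-planar graphs~\cite{PT} with points placed on flat arcs. We keep their construction in essence. For the upper bound we use the standard sampling argument of Clarkson and Shor~\cite{ClSh}, familiar from the probabilistic proof of the crossing lemma.

To bound the minimum from below, Chen and Sol\'e-Pi split the vertices into vertical strips of doubling sizes and apply the cutting lemma in each strip. We keep the strips, but prove what is needed inside them from scratch. The two-step walk in Lemma~\ref{lem:pairs} comes from Welzl's observation that a disk of radius $r$ in the crossing distance contains $\Omega(r^2)$ vertices of a line arrangement~\cite{Welzl}; see also~\cite{HP}.

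Their upper bound starts from nested triangles of alternating orientation. It classifies edges by parity, perturbs the vertices into clusters and layers, and counts in two cases according to position. We retain two of its ideas: exponentially spaced heights, which give part~(c) of Lemma~\ref{lem:arms}, and periodic horizontal positions. We place the points near three rays instead, as is customary for $({\le}k)$-sets~\cite{EHSS}, and a single inequality then replaces the case analysis. Exponential spacing is also the principle behind the stretched grid of Bukh, Matou\v{s}ek and Nivasch~\cite{BMN}.

\subsection{Notation and outline}

We write $[m]=\{1,\dots,m\}$, and all implied constants are absolute. A line \emph{separates} two points if they lie in different open half-planes of it. For $t,n\ge1$, let
\[
F(t,n)=t^2\log\bigl(2+\min\{t,n/t\}\bigr).
\]
Changing $t$ or $n$ by a bounded factor changes $F(t,n)$ by a bounded factor.

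Section~\ref{sec:max} deals with the maximum and Section~\ref{sec:min} with the minimum. Section~\ref{sec:all}, on which nothing else depends, contains the drawing that works for all $k$.

\section{On $\maxS$}\label{sec:max}

\begin{theorem}[Chen and Sol\'e-Pi]\label{thm:max}
If $n\ge 4$ and $1\le k\le (n-2)^2/4$, then $\maxS=\Theta(n\sqrt k)$.
\end{theorem}

\begin{proof}
Given $\mathcal D$, keep each vertex independently with probability $p=(2k)^{-1/2}$. The uncrossed edges of the resulting drawing form a planar graph, so their expected number is at most $3pn$. Crossing edges have no common endpoint. Hence an edge with at most $k$ crossings in $\mathcal D$ survives uncrossed with probability at least $p^2(1-kp^2)=p^2/2$. This gives $S_k(\mathcal D)\le 6n\sqrt{2k}$.

For the construction, let $b=2\lfloor\sqrt k\rfloor+2\le n$. Split the vertices into $\lfloor n/b\rfloor$ groups of size $b$ and possibly one smaller group. For each group $G$, take a circle $C_G$ that touches the unit circle externally, using a different point of contact for each group. Place $G$ on $C_G$, in general position and close to the point of contact. If all groups are close enough, then the tangent to $C_G$ at any $w\in G$ has $C_G$ on one side and all vertices outside $G$ strictly on the other. So no edge with an endpoint outside $G$ enters the open disk bounded by $C_G$.

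An edge within $G$ is therefore crossed only by edges within $G$, and thus at most $(b-2)^2/4\le k$ times. The full groups contain $\lfloor n/b\rfloor\binom b2\ge n(b-1)/4\ge n\sqrt k/4$ such edges.
\end{proof}

\section{Matching bounds for $\minS$}\label{sec:min}

\begin{theorem}[Chen and Sol\'e-Pi]\label{thm:min}
If $n\ge3$ and $0\le k\le\binom n2$, then $\minS=\Theta\bigl(F(1+k/n,n)\bigr)$. Equivalently,
\[
\minS=\begin{cases}
\Theta(1)&\text{if }k\le n,\\
\Theta\bigl((k/n)^2\log(2k/n)\bigr)&\text{if }n<k\le n^{3/2},\\
\Theta\bigl((k/n)^2\log(n^2/k)\bigr)&\text{if }n^{3/2}<k.
\end{cases}
\]
\end{theorem}

\begin{remark}
The middle line is written with $\log(k/n)$ in~\cite{CS}. The two forms are equivalent for $k\ge 2n$. The factor $2$ is needed only because $\log(k/n)$ tends to $0$ for $k=n+1$, while $S_k$ is always at least $3$.
\end{remark}

The lower bound is proved in Subsection~\ref{sec:lower} and the upper bound in Subsection~\ref{sec:upper}.

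\subsection{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $n\ge3$ and $0\le k\le\binom n2$, then every rectilinear drawing $\mathcal D$ of $K_n$ satisfies $S_k(\mathcal D)=\Omega\bigl(F(1+k/n,n)\bigr)$.
\end{theorem}

We deduce this from a lemma about arbitrary points and lines.

\begin{lemma}\label{lem:pairs}
Let $1\le r<N$ be integers, $U$ a set of $m$ points, and $L$ a set of at most $N$ lines. Then at least $(mr/N)^2$ ordered pairs $(u,v)\in U^2$, with $u=v$ allowed, are separated by at most $4r$ lines of $L$.
\end{lemma}

\begin{proof}
Adding lines or moving them slightly destroys no separation. We may therefore assume that $|L|=N$ and that $L$ is generic: no line is vertical, no two are parallel, and the distances compared below have no ties.

From $u\in U$, walk vertically to one of the $r$ lines $\ell\in L$ nearest to $u$ in vertical distance. Then walk along $\ell$ to one of the $r$ nearest points where $\ell$ meets another line $\ell'\in L$. Let $\Lambda(u)$ be the set of the $r^2$ ordered pairs $(\ell,\ell')$ obtained in this way. Each such walk ends at $\ell\cap\ell'$ and meets at most $2r$ lines. So if $\Lambda(u)$ and $\Lambda(v)$ intersect, then some path from $u$ to $v$ meets at most $4r$ lines, and these include every line that separates $u$ from $v$.

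For $\lambda\in L^2$, let $a_\lambda$ count the points $u$ with $\lambda\in\Lambda(u)$. By the Cauchy--Schwarz inequality,
\[
\sum_{(u,v)\in U^2}|\Lambda(u)\cap\Lambda(v)|=\sum_{\lambda\in L^2}a_\lambda^2\ge\frac{(mr^2)^2}{N^2}.
\]
Each term on the left is at most $r^2$, so at least $(mr/N)^2$ of them are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=\lfloor k/(8n)\rfloor\le n/16$. If $t<4$, the uncrossed edges of the convex hull suffice. Assume that $t\ge4$, so that $t=\Theta(1+k/n)$. Rotate $\mathcal D$ so that no edge is vertical, and number the vertices $v_1,\dots,v_n$ from left to right. Consider the disjoint sets
\[
U_m=\{v_{m+1},\dots,v_{2m}\},\qquad m\in\{2t,4t,8t,\dots\},\quad m\le\tfrac12\min\{t^2,n\}.
\]
There are $\lfloor\log_2\min\{t,n/t\}\rfloor-1$ of them. Since $\min\{t,n/t\}\ge4$, this number is $\Omega\bigl(\log(2+\min\{t,n/t\})\bigr)$.

Any edge that crosses an edge $uv$ within $U_m$ has an endpoint among $v_1,\dots,v_{2m}$, and its line separates $u$ from $v$. Apply Lemma~\ref{lem:pairs} to $U_m$ and the lines of all edges with such an endpoint, taking $N=2mn$ and $r=2tn$. We obtain $t^2$ ordered pairs separated by at most $8tn\le k$ of these lines. After discarding the pairs with $u=v$, we are left with at least $(t^2-m)/2\ge t^2/4$ edges within $U_m$ that have at most $k$ crossings. Summing over $m$ gives $S_k(\mathcal D)=\Omega(F(t,n))$.
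\end{proof}

\subsection{A matching construction}\label{sec:upper}

\begin{theorem}\label{thm:upper}
If $n\ge3$ and $0\le k\le\binom n2$, then some rectilinear drawing $\mathcal D$ of $K_n$ satisfies $S_k(\mathcal D)=O\bigl(F(1+k/n,n)\bigr)$.
\end{theorem}

All of the geometry is in the next lemma. Let $m\ge2$, and let $x_1,\dots,x_m$ be a permutation of $[m]$. For $1\le i\le m$ and $i<j\le m$, put
\[
h(i)=\min\{i,m+1-i\},\qquad \beta(i,j)=\#\{c\in[i-1]:\ x_c\text{ lies between }x_i\text{ and }x_j\}.
\]

\begin{lemma}\label{lem:arms}
There is a rectilinear drawing of $K_{3m}$ whose vertices form three \emph{arms}, each numbered $1,\dots,m$, with the following properties.
\begin{itemize}
\item[(a)] An edge from vertex $i$ of one arm to another arm has at least $(h(i)-1)(m-1)$ crossings.
\item[(b)] The edge between vertices $i<j$ of one arm has at least $(j-i-1)m$ crossings.
\item[(c)] That edge also has at least $(m-j)\beta(i,j)$ crossings.
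\end{itemize}
\end{lemma}

\begin{proof}
The first arm consists of the points $P_i=(\epsilon x_i,\,m^i)$, where $\epsilon>0$ is small. The other two are its rotations by $\pm120^\circ$ about the origin. Every crossing found below survives small perturbations, so general position can be arranged at the end.

(a) When $\epsilon=0$, the arms lie on three rays. For two given arms, the edge from $i$ to $j$ then crosses the edge from $i'$ to $j'$ whenever $(i-i')(j-j')<0$. This persists for small $\epsilon$, and the number of such pairs $(i',j')$ is
\[
(i-1)(m-j)+(m-i)(j-1)\ge(h(i)-1)(m-1).
\]

(c) Let $c<w<a$. At the height of $P_w$, the segment $\overline{P_cP_a}$ has moved horizontally from $P_c$ by
\[
\epsilon\,|x_a-x_c|\,\frac{m^w-m^c}{m^a-m^c}<\epsilon\, m\cdot m^{w-a}\le\epsilon .
\]
So $P_w$ lies strictly to the left of this segment if $x_w<x_c$, and strictly to its right if $x_w>x_c$. Taking $w=i$ and $w=j$, we see that $\overline{P_cP_a}$ crosses $\overline{P_iP_j}$ whenever $c<i<j<a$ and $x_c$ lies between $x_i$ and $x_j$.

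(b) Let $i<w<j$. We have just seen that $P_w$ is not on the line $P_iP_j$. As $\epsilon\to0$, this line tends to the vertical axis, which separates the other two arms. Thus one of those arms lies entirely on the side opposite to $P_w$. Each of the $m$ edges from $P_w$ to that arm meets the line at a point that tends to $(0,m^w)$, and so it crosses $\overline{P_iP_j}$ when $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Set $m=\lfloor n/3\rfloor+1$ and $t=\lfloor k/(m-1)\rfloor+10$, so that $m=\Theta(n)$ and $t=\Theta(1+k/n)$. In the drawing of Lemma~\ref{lem:arms}, call an edge \emph{light} if it has fewer than $t(m-1)$ crossings. We obtain $\mathcal D$ by deleting any $3m-n\le3$ vertices. Each deletion removes at most $3(m-1)$ crossings from a remaining edge, and $k+9(m-1)<t(m-1)$. Hence every edge counted by $S_k(\mathcal D)$ was light, and it suffices to choose the permutation so that $O(F(t,m))$ edges are light.

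List the elements of $[m]$ by their residue modulo $2t$, taken in $\{0,\dots,2t-1\}$, and in increasing order within each residue class. Let $x_i$ be the position of $i$ in this list.

By (a), both ends of a light edge between two arms satisfy $h\le t$. So there are at most $3(2t)^2$ such edges.

Now consider a light edge between vertices $i$ and $j=i+d$ of one arm, with $d\ge1$. By (b), $d\le t$. We claim that
\begin{equation}\label{eq:hyp}
d\cdot h(i)\le16t^2 .
\end{equation}
This is clear if $h(i)<4t$, so suppose that $h(i)\ge4t$. Let $\rho<\rho'$ be the residues of $i$ and $j$, in some order. Then $\rho'-\rho$ equals $d$ or $2t-d$, and so it is at least $d$. Every $c<i$ with residue in $(\rho,\rho']$ is listed between $i$ and $j$. Therefore
\[
\beta(i,j)\ge d\left\lfloor\frac{i-1}{2t}\right\rfloor\ge\frac{d(i-2t)}{2t}\ge\frac{di}{4t}.
\]
Also, $m-j\ge(m+1-i)/2$ and $i(m+1-i)\ge h(i)m/2$. By (c), the edge has at least $d\,h(i)\,m/(16t)$ crossings. Since it is light, \eqref{eq:hyp} follows.

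The pair $(d,h(i))$ determines the edge up to three choices of the arm and two choices of $i$. It remains to note that, for any constant $C$,
\begin{equation}\label{eq:sum}
\#\{(d,h)\in[t]\times[m]:dh\le Ct^2\}\le\sum_{d=1}^t\min\Bigl\{m,\frac{Ct^2}d\Bigr\}=O(F(t,m)).
\end{equation}
Indeed, the terms with $d<t^2/m$ contribute at most $t^2$ in total. The other terms, if there are any, have $\max\{1,t^2/m\}\le d\le t$. They form a harmonic sum of size at most $Ct^2\bigl(1+\log\min\{t,m/t\}\bigr)$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove Theorem~\ref{thm:min}.

\section{A further consequence: one drawing for every $k$}\label{sec:all}

The drawing above depends on $k$, as does the one in~\cite{CS}. Since Lemma~\ref{lem:arms} accepts any permutation, this dependence is easy to remove.

\begin{proposition}\label{prop:all}
For every $n\ge3$, there is a rectilinear drawing $\mathcal D$ of $K_n$ such that $S_k(\mathcal D)=\Theta\bigl(\minS\bigr)$ for all $0\le k\le\binom n2$.
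\end{proposition}

\begin{proof}
Let $\theta_i$ be the fractional part of $i\sqrt2$, and let $x_i$ be the rank of $\theta_i$ among $\theta_1,\dots,\theta_m$. Repeat the proof of Theorem~\ref{thm:upper} with this permutation. Only the count of light edges within an arm has to be redone.

We use two standard facts. First, $|2q^2-p^2|\ge1$ implies $|q\sqrt2-p|\ge1/(4q)$ for all integers $p$ and $q\ge1$. Second, for every integer $M\ge1$, Dirichlet's approximation theorem gives coprime integers $p,q$ with $1\le q\le M$ and $|q\sqrt2-p|\le1/M$. By the first fact, $q\ge M/4$. Modulo $1$, any $q$ consecutive terms of $(\theta_i)$ lie within $1/M$ of $q$ equally spaced points, one term for each point. Hence any $M$ consecutive terms meet every open subinterval of $[0,1]$ longer than $6/M$. Writing $\delta=|\theta_i-\theta_j|$ and taking $M=\lfloor6/\delta\rfloor+1\le7/\delta$, we get
\[
\beta(i,j)\ge\lfloor(i-1)/M\rfloor\ge\delta i/7-1 .
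\]

Suppose that the edge between $i<j$ is light. Then $j-i\le t$, so $\delta\ge1/(4t)$. If $h(i)\ge56t$, then $\beta(i,j)\ge\delta i/14$, and (c) gives at least $\delta\,h(i)\,m/56$ crossings, as before. Thus $\delta\le56t/h(i)$, and this inequality is trivial when $h(i)<56t$.

The numbers $\theta_i,\dots,\theta_{i+t}$ are pairwise at least $1/(4t)$ apart. For each $i$, this leaves at most $2\min\{t,\lfloor224t^2/h(i)\rfloor\}$ choices of $j$. Summing over $i$ and using \eqref{eq:sum} with $C=224$ completes the proof.
\end{proof}

\end{document}
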